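\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rlct}{rlct}

\title{The oscillation index in real equisingular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varchenko proved that the complex oscillation index is constant in $\mu$-constant families. We show that the corresponding statement for the real oscillation index is false in $n\geq 5$ variables, even for weighted homogeneous polynomials. For $n\geq 6$ we construct a polynomial family with two parameters in which the index jumps exactly along a transcendental curve. Thus the oscillation index is not a semialgebraic function of the coefficients of the phase, and no equisingularity condition that holds generically in algebraic families forces it to be constant.
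\end{abstract}

\maketitle

\section*{Introduction}

Consider a real analytic germ $f:(\R^n,0)\to(\R,0)$ with a critical point at the origin. If the amplitude $\varphi$ is smooth and has small support, the oscillatory integral
$$I_f(\lambda,\varphi)=\int_{\R^n}e^{i\lambda f(X)}\varphi(X)\,dX$$
has an asymptotic expansion $\sum c_{r,j}(\varphi)\lambda^{r}(\log\lambda)^j$ as $\lambda\to+\infty$. Here $0\leq j<n$, and $r$ runs through finitely many decreasing arithmetic progressions which do not depend on $\varphi$ (see \cite{Mal74} and \cite[Chapters 6 and 7]{AGV88}). The \emph{oscillation index} $\beta(f)$ is the largest exponent $r$ that occurs for amplitudes of arbitrarily small support, with $\beta(f)=-\infty$ if there is none. Arnold's \emph{singularity index} \cite{Arn73} is
$$\iota(f)=\frac n2+\beta(f).$$

Arnold conjectured that the singularity index cannot increase under a small deformation of $f$. This is true in two variables, by Karpushkin \cite{Kar86}. Varchenko \cite{Var76} disproved it in three variables, and a simpler counterexample appears in \cite{Kar11}. The phases in Varchenko's example are nonnegative. Their index is therefore read off from a real resolution of singularities, and it changes because the resolution changes.

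For equisingular deformations there is a positive result over $\C$. The \emph{complex oscillation index} of an isolated critical point is defined like $\beta$, by integrating holomorphic forms over all Lefschetz thimbles instead of over $\R^n$ (see \cite[Chapter 13]{AGV88}).

\begin{thm}[\cite{Var82}]
The complex oscillation index is constant in a family of isolated critical points with constant Milnor number $\mu$.
\end{thm}

This leaves the question for the original, real, integral. We know of no answer to it in the literature.

\begin{ques}\label{ques}
Is $\beta(f)$ constant in a real family whose complex Milnor number is finite and constant? If not, does a stronger equisingularity condition suffice, such as the existence of a simultaneous embedded resolution?
\end{ques}

The difficulty lies in the exponents below $-1$. The leading coefficient is then a principal value integral, and positivity no longer prevents it from vanishing. Such coefficients were studied for Newton nondegenerate phases by Denef and Sargos \cite{DS92} and by Denef, Nicaise and Sargos \cite{DNS05}, who obtained formulas for them and conditions for their nonvanishing.

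We answer both parts of Question \ref{ques} in the negative. Section \ref{sec1} recalls the leading term of the integral for a weighted homogeneous phase. In Section \ref{sec2} we express its coefficient as an absolutely convergent integral when $f=x\,p(x,z)$ with $p$ positive. This integral has a negative part, which is fixed, and a positive part, which we can make arbitrarily large. For the latter we borrow the device of Varchenko's example: the square of a positive polynomial can be deformed so as to vanish on a real hypersurface. In our construction the sign changes before these zeros appear, so that the singularity never degenerates.

Section \ref{sec3} deals with $\mu$-constant families.

\begin{thm}[= Theorem \ref{thmA}]
For every $n\geq5$ there is a linear family $(f_s)_{0\leq s\leq1}$ of real polynomials in $n$ variables, weighted homogeneous for the same weights and each with an isolated complex critical point of Milnor number $384$, such that
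$$\iota(f_s)=\frac{13}{10}\quad\text{for }0<s\leq1,\qquad\qquad \iota(f_0)\leq\frac{11}{10}.$$
\end{thm}

So Arnold's semicontinuity fails even inside a $\mu$-constant stratum. One might still hope that the jumps take place on a smaller algebraic stratum. Section \ref{sec4} shows that they need not.

\begin{thm}[= Theorem \ref{thmB} and Corollary \ref{corB}]
For every $n\geq6$ there is a real polynomial family of phases $F_{\eta,\delta}$ in $n$ variables, whose general member has an isolated complex critical point at the origin, with the following property. For small $\eta>0$ and all $\delta>0$ one has $\iota(F_{\eta,\delta})=3/2$, except on a curve $\delta=\delta(\eta)$, where the index is smaller, and
$$0<\delta(\eta)\leq \exp(-c\,\eta^{-1/4})$$
for some $c>0$. In particular the oscillation index is not a semialgebraic function of the coefficients of the phase, and it can jump in a $\mu$-constant family with a simultaneous embedded resolution.
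\end{thm}

In Section \ref{sec5} we explain why leading coefficients cannot vanish in this way for phases of corank at most three. We do not decide whether the first theorem extends to $n=4$, or the second to $n=4,5$.

\section{Weighted homogeneous phases}\label{sec1}

\begin{notation}
Fix positive rational weights $w_1,\dots,w_n$. We put $\alpha=\sum_i w_i$ and $w_{\min}=\min_i w_i$, and for $r>0$ we write $r\cdot X=(r^{w_1}X_1,\dots,r^{w_n}X_n)$. A polynomial $g$ has \emph{weight} $d$ if $g(r\cdot X)=r^dg(X)$.
\end{notation}

\begin{defi}
A real polynomial is \emph{admissible} if it has weight $1$ and the origin is its only real critical point.
\end{defi}

Admissibility is an open condition on polynomials of weight $1$ without linear terms, since it can be tested on the unit sphere. It puts no restriction on the non-real critical points. The next lemma is a standard scaling argument, which we include to have the precise statement.

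\begin{lem}\label{lead}
For admissible $f$ there is a number $\Phi(f)\in\C$, depending continuously on $f$, with the following properties.
\begin{enumerate}
\item For every Schwartz function $\varphi$ and $\lambda\geq1$,
$$\lambda^\alpha I_f(\lambda,\varphi)=\Phi(f)\varphi(0)+O(\lambda^{-w_{\min}}).$$
If $\varphi$ is supported in the unit ball, the implied constant is at most $C\|\varphi\|_{C^M}$, with $C$ and $M$ independent of $\varphi$.
\item Let $F=f+h$, where $h$ is a polynomial all of whose monomials have weight greater than $1$. If the support of $\varphi$ is small enough, then $\lambda^\alpha I_F(\lambda,\varphi)\to\Phi(f)\varphi(0)$.
\end{enumerate}
Consequently $\beta(F)=-\alpha$ if $\Phi(f)\neq0$. If $\Phi(f)=0$, then $\beta(F)<-\alpha$ and $\beta(f)\leq-\alpha-w_{\min}$.
\end{lem}

\begin{pro}
\end{pro}
\begin{proof}
Choose $\psi_0\in C_c^\infty(\R^n)$ equal to $1$ near the origin. The function $\psi(X)=\psi_0(X)-\psi_0(2\cdot X)$ has compact support not containing $0$. Put $\psi_j=\psi$ for $j\geq1$, so that $\sum_{j\geq0}\psi_j(2^{-j}\cdot X)=1$. With $F_r(X)=r^{-1}F(r\cdot X)$ and $r_j=2^j/\lambda$, a change of variables gives
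\begin{equation}\label{dyadic}
\lambda^\alpha I_F(\lambda,\varphi)=\sum_{j\geq0}2^{j\alpha}\int e^{i2^jF_{r_j}(X)}\,\psi_j(X)\,\varphi(r_j\cdot X)\,dX.
\end{equation}
Fix an integer $M>\alpha+w_{\min}$. If a real smooth function $g$ has no critical point on $\supp\psi$, integration by parts gives
\begin{equation}\label{ibp}
\Big|\int e^{iTg}\,\psi\, u\,dX\Big|\leq C\,T^{-M}\|u\|_{C^M(\supp\psi)}\qquad(T\geq1),
\end{equation}
with $C$ locally uniform in $g$. Hence the series
$$\Phi(f)=\sum_{j\geq0}2^{j\alpha}\int e^{i2^jf}\,\psi_j\,dX$$
converges locally uniformly on the set of admissible polynomials, and its sum is continuous.

In (1) we have $F_r=f$ for all $r$. The $C^M$ norm of $\varphi(r\cdot X)-\varphi(0)$ on $\supp\psi$ is $O(r^{w_{\min}})$ for all $r>0$. For $r\leq1$ this follows from the chain rule and the mean value theorem, and it holds on $\supp\psi_0$ as well. For $r\geq1$ the norm is bounded, by the decay of $\varphi$. By \eqref{dyadic} and \eqref{ibp} the error is at most
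$$C\lambda^{-w_{\min}}\sum_{j\geq0}2^{j(\alpha+w_{\min}-M)}.$$
If $\varphi$ is supported in the unit ball, all these estimates involve only $\|\varphi\|_{C^M}$.

In (2) the coefficients of $F_r$ tend to those of $f$ as $r\to0$. So \eqref{ibp} holds for $g=F_r$ uniformly in $0<r\leq r^*$, for some $r^*\leq1$. Take $\supp\varphi$ so small that $\varphi(r\cdot X)=0$ whenever $X\in\supp\psi$ and $r\geq r^*$. The $j$-th term of \eqref{dyadic} is then $O(2^{j(\alpha-M)})$ uniformly in $\lambda$, and we may pass to the limit term by term.

The last assertions follow by comparison with the asymptotic expansion.
\end{proof}

\begin{rem}\label{props}
Applying (1) to suitable amplitudes gives two properties of $\Phi$.
\begin{enumerate}
\item If $f$ and $g$ are admissible and involve disjoint sets of variables, then $f+g$ is admissible and $\Phi(f+g)=\Phi(f)\Phi(g)$. To see this, take a product amplitude. In particular, adding the square of a new variable increases $\alpha$ by $1/2$ and multiplies $\Phi$ by $\sqrt\pi e^{i\pi/4}$.
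\item If some change of signs of the coordinates transforms $f$ into $-f$, then $\Phi(f)$ is real. To see this, take a real amplitude which is even in every variable.
\end{enumerate}
\end{rem}

\section{The leading coefficient for phases with a linear factor}\label{sec2}

\subsection{A convergent formula}

\begin{notation}\label{notp}
Write $X=(x,z)\in\R\times\R^{n-1}$, and let $w$ be the weight of $x$. Let $p(x,z)$ be a nonconstant real polynomial of weight $1-w$ which is even in $x$ and positive outside the origin. We set
$$f=x\,p(x,z),\qquad p_0(z)=p(0,z),\qquad p_1(z)=p(1,z).$$
As $p(x,0)$ is a positive multiple of $x^k$ for an even integer $k\geq2$, we have $w=1/(k+1)$. Let $a$ be the sum of the weights of the variables $z$, divided by $1-w$. Then
$$\alpha=\frac{1+ka}{k+1},$$
and the volume of $\{p_0\leq r\}$ is proportional to $r^a$.
\end{notation}

The polynomial $f$ is admissible. Indeed, Euler's relation gives $f=0$ at a critical point. At a real one this forces $x=0$, and then $p=\partial_xf=0$.

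\begin{prop}\label{formula}
Suppose that $1<\alpha<3$. Then the integral
$$\cR(p)=\int_{\R^{n-1}}\big(p_1(z)^{-\alpha}-p_0(z)^{-\alpha}\big)\,dz$$
converges absolutely, and
$$\Phi(f)=2w\,\Gamma(\alpha)\cos\Big(\frac{\pi\alpha}{2}\Big)\,\cR(p).$$
In particular $\Phi(f)$ is a negative multiple of $\cR(p)$.
\end{prop}

\begin{proof}
The hypothesis is equivalent to $1<a<3+2/k$, and also to $\alpha<a<\alpha+2/k$.

By homogeneity, $p$ is bounded above and below by positive multiples of $x^k+p_0$. Since $p$ is even in $x$, the difference $p-p_0$ is $x^2$ times a polynomial of weight $(1-w)(1-2/k)$. Setting $x=1$, we obtain constants $c,C>0$ such that
\begin{equation}\label{compare}
p_1\geq c(1+p_0),\qquad |p_1-p_0|\leq C(1+p_0)^{1-2/k}.
\end{equation}
So the integrand of $\cR(p)$ is $O(p_0^{-\alpha})$ near $0$ and $O(p_0^{-\alpha-2/k})$ at infinity. This proves absolute convergence.

For $\re\tau>0$ put $\Lambda_j(\tau)=\int e^{-\tau p_j}dz$ for $j=0,1$, and $D=\Lambda_1-\Lambda_0$. These functions are holomorphic, and $\Lambda_0(\tau)=C_0\tau^{-a}$ with $C_0>0$. By \eqref{compare},
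\begin{equation}\label{Lam}
|\Lambda_1(\tau)|\leq C(\re\tau)^{-a}e^{-c\re\tau}.
\end{equation}
We also have $|e^{-\tau p_1}-e^{-\tau p_0}|\leq|\tau|\,|p_1-p_0|\,e^{-\re\tau\,\min(p_0,p_1)}$. Integrating this inequality for $|\tau|\leq1$ with the help of \eqref{compare}, and using \eqref{Lam} for $|\tau|\geq1$, we get
\begin{equation}\label{Dbound}
|D(\tau)|\leq C|\tau|^{-a}\min(1,|\tau|^{2/k})
\end{equation}
in each sector $|\arg\tau|\leq\theta_1<\pi/2$. The right hand side is a decreasing function of $|\tau|$, because $a>1\geq2/k$.

Lemma \ref{lead}(1), applied to the Schwartz function $e^{-p}$, gives after rescaling
$$\Phi(f)=\lim_{\varepsilon\to0^+}\int_\R\int_{\R^{n-1}}e^{-(\varepsilon-ix)p(x,z)}\,dz\,dx.$$
By homogeneity and evenness, the inner integral is $|x|^{ka}\Lambda_1\big((\varepsilon-ix)|x|^k\big)$ for $x\neq0$. The same expression with $\Lambda_0$ in place of $\Lambda_1$ equals $C_0(\varepsilon-ix)^{-a}$. Its integral over $\R$ is zero, since it is holomorphic in the upper half-plane and $a>1$. Therefore
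$$\Phi(f)=\lim_{\varepsilon\to0^+}2\re J_\varepsilon,\qquad J_\varepsilon=\int_0^\infty x^{ka}D\big((\varepsilon-ix)x^k\big)\,dx.$$

We rotate the path of integration through the angle $\theta_0=\pi/(2k+2)$. For $x=re^{i\theta}$ with $0\leq\theta\leq\theta_0$, the number
$$\tau=(\varepsilon-ix)x^k=\varepsilon r^ke^{ik\theta}+r^{k+1}e^{i((k+1)\theta-\pi/2)}$$
satisfies $\re\tau\geq\varepsilon r^k\cos(k\theta_0)>0$. For fixed $\varepsilon$, \eqref{Lam} shows that the integrand of $J_\varepsilon$ is bounded near $0$ and is $O(r^{-a})$ at infinity, uniformly in $\theta$. Cauchy's theorem and the equality $(ka+1)\theta_0=\pi\alpha/2$ give
$$J_\varepsilon=e^{i\pi\alpha/2}\int_0^\infty r^{ka}D\big(r^{k+1}+\varepsilon r^ke^{ik\theta_0}\big)\,dr.$$
Now $D$ is evaluated at a point with $0\leq\arg\tau\leq k\theta_0<\pi/2$ and $|\tau|\geq r^{k+1}$. By \eqref{Dbound} the integrand is bounded, independently of $\varepsilon$, by the integrable function $Cr^{-a}\min(1,r^{2+2/k})$. Hence
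$$\lim_{\varepsilon\to0^+}J_\varepsilon=e^{i\pi\alpha/2}\,w\int_0^\infty\tau^{\alpha-1}D(\tau)\,d\tau=e^{i\pi\alpha/2}\,w\,\Gamma(\alpha)\,\cR(p).$$
Fubini's theorem applies in the last step because
$$\int_0^\infty\tau^{\alpha-1}|e^{-\tau p_1}-e^{-\tau p_0}|\,d\tau=\Gamma(\alpha)\,|p_1^{-\alpha}-p_0^{-\alpha}|.$$
Taking real parts completes the proof.
\end{proof}

\subsection{The sign of the coefficient}

We now split the variables other than $x$ into two groups $y\in\R^m$ and $z\in\R^\ell$, and consider for $0\leq t<1$ the polynomial
\begin{equation}\label{pt}
p^{(t)}=|y|^2+|z|^4-2tx^2|z|^2+x^4=|y|^2+(|z|^2-x^2)^2+2(1-t)x^2|z|^2.
\end{equation}
Give $x$ and the $z_i$ the weight $1/5$, and the $y_i$ the weight $2/5$. Then $p^{(t)}$ is as in Notation \ref{notp}, and $\alpha=(1+2m+\ell)/5$.

\begin{lem}\label{sign}
Let $(m,\ell)=(1,3)$ or $(0,5)$, so that $\alpha=6/5$. Then $\cR(p^{(0)})<0$, and $\cR(p^{(t)})\to+\infty$ as $t\to1$.
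\end{lem}

\begin{proof}
For $t=0$ we have $p_1=p_0+1$, so the integrand is negative. The integrand increases with $t$, and by monotone convergence $\cR(p^{(t)})$ tends to the integral of
$$\big(|y|^2+(|z|^2-1)^2\big)^{-6/5}-\big(|y|^2+|z|^4\big)^{-6/5}.$$
Near the submanifold $\{y=0,\ |z|=1\}$, this function is comparable to the distance to the submanifold raised to the power $-12/5$. The codimension is $m+1\leq2$, so the integral is $+\infty$.
\end{proof}

With more variables the zero of $\cR$ can be located exactly.

\begin{ex}
Let $(m,\ell)=(2,5)$, so that $n=8$ and $\alpha=2$, and put $P(r)=r^4-2tr^2+1$. Integrating over $y$ and using polar coordinates in $z$, we find that $\cR(p^{(t)})$ is a positive multiple of
$$\int_0^\infty\Big(\frac{r^4}{P(r)}-1\Big)dr=\int_0^\infty\frac{2tr^2-1}{P(r)}\,dr=(2t-1)\int_0^\infty\frac{dr}{P(r)}.$$
The second equality uses the substitution $r\mapsto1/r$. So $\beta(xp^{(t)})=-2$ for $t\neq1/2$, whereas $\beta(xp^{(1/2)})\leq-11/5$.
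\end{ex}

\begin{ex}
Let $(m,\ell)=(3,3)$, so that $n=7$ and $\alpha=2$. This time $\cR(p^{(t)})$ is a positive multiple of
$$\int_0^\infty\Big(\frac{r^2}{\sqrt{P(r)}}-1\Big)dr=K(\kappa)-2E(\kappa),\qquad \kappa^2=\frac{1+t}{2},$$
where $K$ and $E$ are the complete elliptic integrals. Indeed, with $r=\tan(\theta/2)$ and $\Delta=(1-\kappa^2\sin^2\theta)^{1/2}$ one has
$$\frac{r^2\,dr}{\sqrt{P(r)}}=d(r\Delta)+\Big(\frac1{2\Delta}-\Delta\Big)d\theta.$$
The index therefore jumps at the single value $t\approx0.652$ at which $K=2E$. This value is transcendental, since by Schneider's theorem \cite{Sch37} the ratio $E(\kappa)/K(\kappa)$ is transcendental for algebraic $0<\kappa<1$.
\end{ex}

\section{Families with constant Milnor number}\label{sec3}

The polynomials $xp^{(t)}$ are reducible, and their complex critical points are not isolated. We now perturb them in such a way that the change of sign survives.

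\begin{thm}\label{thmA}
For every $n\geq5$ there is a linear family $(f_s)_{0\leq s\leq1}$ of real polynomials in $n$ variables, weighted homogeneous for the same weights and each with an isolated complex critical point of Milnor number $384$, such that $\iota(f_s)=13/10$ for $0<s\leq1$ and $\iota(f_0)\leq11/10$.
\end{thm}

\begin{proof}
Let first $n=5$, with variables $x,y,z_1,z_2,z_3$ and the weights of \eqref{pt}. Let $V$ be the space of real quartic forms in $(x,z_1,z_2,z_3)$. For $P\in V$ and $\varepsilon\in\R$ put
$$f_{\varepsilon,P}=xy^2+xP(x,z)+\varepsilon(z_1^5+z_2^5+z_3^5).$$
This polynomial has weight $1$, and it changes sign under $(x,y,z)\mapsto(-x,y,-z)$. By Remark \ref{props}(2), $\Phi(f_{\varepsilon,P})$ is real whenever it is defined.

Write $p^{(t)}=y^2+P^{(t)}$. By Proposition \ref{formula} and Lemma \ref{sign}, there is $t_1<1$ such that $\Phi(f_{0,P^{(t)}})$ is positive for $t=0$ and negative for $t=t_1$. Admissibility is open and $\Phi$ is continuous. So we can fix $\varepsilon>0$ such that $f_{\varepsilon,P^{(t)}}$ is admissible for all $0\leq t\leq t_1$, with the same signs of $\Phi$ at the two ends. Let $\Omega$ be the connected component containing this segment of the open set $\{P\in V\mid f_{\varepsilon,P}\text{ is admissible}\}$.

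Let $\Sigma\subset V$ be the set of $P$ for which $f_{\varepsilon,P}$ has a nonzero complex critical point. It is closed and semialgebraic. We claim that $\Sigma\cap\Omega$ has codimension at least two in $V$.

At a critical point we have $xy=0$. If $x=0$, the derivatives in $z$ give $z=0$, and the derivative in $x$ then gives $y=0$. So a nonzero critical point can be scaled to the form $(1,0,\zeta)$ with $\zeta\in\C^3$, and then
\begin{equation}\label{double}
P(1,z)+\varepsilon(z_1^5+z_2^5+z_3^5)\quad\text{has zero $1$-jet at }\zeta.
\end{equation}
For $P\in\Omega$ the point $\zeta$ is not real. In that case the real linear map $V\to\C^4$ which sends $P$ to the $1$-jet of $P(1,z)$ at $\zeta$ is surjective. Indeed, choose a complex affine function $L$ with $L(\bar\zeta)=0$ and $L(\zeta)\neq0$. As $L'$ ranges over the complex affine functions, $S=L^2L'$ has an arbitrary $1$-jet at $\zeta$ and zero $1$-jet at $\bar\zeta$. If $\bar S$ denotes the polynomial with conjugate coefficients, then $S+\bar S$ is real, has degree at most $3$, and has the same $1$-jet at $\zeta$ as $S$. Thus \eqref{double} defines an affine subspace of real codimension $8$ in $V$. As $\zeta$ depends on $6$ real parameters, the claim follows.

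Consequently $\Omega\setminus\Sigma$ is open, connected and dense in $\Omega$, and $P\mapsto\Phi(f_{\varepsilon,P})$ takes both signs on it. Join a point where this function is positive to one where it is negative by a polygonal path in $\Omega\setminus\Sigma$. Let $P_0$ be the first zero along the path, and let $P_1$ be a point of the path slightly before $P_0$. Set
$$f_s=f_{\varepsilon,(1-s)P_0+sP_1}.$$
Every $f_s$ has an isolated complex critical point. By the formula of Milnor and Orlik \cite{MO70}, its Milnor number is $\prod_i(w_i^{-1}-1)=4^4\cdot\frac32=384$. We have $\Phi(f_0)=0$ and $\Phi(f_s)\neq0$ for $s>0$. Lemma \ref{lead} gives $\beta(f_s)=-6/5$ for $s>0$ and $\beta(f_0)\leq-7/5$, as required.

For $n>5$, add the squares of $n-5$ new variables. This changes neither the Milnor number, nor $w_{\min}$, nor $n/2-\alpha$. We conclude by Remark \ref{props}(1) and Lemma \ref{lead}.
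\end{proof}

The jump can be made as large as we please.

\begin{cor}
For every $N\geq1$ there is a real $\mu$-constant family in $5N$ variables in which the oscillation index jumps by at least $N/5$.
\end{cor}

\begin{proof}
Let $f_s$ be the family above in five variables, and take the sum of $N$ copies of $f_s$ in disjoint variables. For $s>0$ its oscillation index is $-6N/5$, by Remark \ref{props}(1). For $s=0$, Lemma \ref{lead}(1) gives $|I_{f_0}(\lambda,\varphi)|\leq C\lambda^{-7/5}\|\varphi\|_{C^M}$. Applying this to each group of variables in turn shows that the oscillation index of the sum is at most $-7N/5$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The proof of Theorem \ref{thmA} also works for $(m,\ell)=(0,5)$. There is then no variable $y$, and \eqref{double} imposes $12$ real conditions against $10$ parameters. So the oscillation index also jumps in a family of nonsingular quintic forms in six variables, which is resolved by a single blowing-up.
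\item An analytic family of weighted homogeneous polynomials with fixed weights and isolated singularities is blow-analytically trivial, by Fukui and Paunescu \cite{FP00}. The oscillation index is therefore not a blow-analytic invariant.
\end{enumerate}
\end{rem}

\section{A transcendental jumping curve}\label{sec4}

We take six variables $x,y_1,y_2,z_1,z_2,v$, of weights $\frac19,\frac49,\frac49,\frac29,\frac29,\frac1{18}$, so that $\alpha=3/2$. Let
$$p_{\eta,\delta}=y_1^2+y_2^2+\big(z_1^2+z_2^2+(v^4-\eta x^2)(v^4+x^2)\big)^2+\delta^2x^8.$$
This polynomial has weight $8/9$ and is even in $x$. For $\delta>0$ it is positive outside the origin, because for $x=0$ it reduces to $|y|^2+(|z|^2+v^8)^2$. So Proposition \ref{formula} applies.

The weights are chosen so that the positive part of $\cR(p_{\eta,\delta})$ diverges only logarithmically as $\delta\to0$.

\begin{lem}\label{flat}
There are $\eta_0,c>0$ such that, for $0<\eta\leq\eta_0$, the function $\delta\mapsto\cR(p_{\eta,\delta})$ has exactly one zero $\delta(\eta)$ in $(0,\infty)$. Moreover $\delta(\eta)\leq\exp(-c\,\eta^{-1/4})$.
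\end{lem}

\begin{proof}
Put $G=(v^4-\eta)(v^4+1)$ and $u=|z|^2$. For $P>0$ we have $\int_{\R^2}(|y|^2+P)^{-3/2}dy=2\pi P^{-1/2}$. Fubini's theorem gives
$$\cR(p_{\eta,\delta})=2\pi^2\int_\R\int_0^\infty\Big(\frac1{\sqrt{(u+G)^2+\delta^2}}-\frac1{u+v^8}\Big)\,du\,dv=-2\pi^2S(\eta,\delta),$$
where
$$S(\eta,\delta)=\int_\R\log\frac{G+\sqrt{G^2+\delta^2}}{2v^8}\,dv.$$
The function $S$ is continuous and strictly increasing in $\delta>0$. On the interval $|v|<\eta^{1/4}$ we have $G<0$, so the integrand tends to $-\infty$ there as $\delta\to0$. By monotone convergence, $S(\eta,\delta)\to-\infty$.

We bound $S$ from below for $0<\eta,\delta\leq1$. For $|v|>\eta^{1/4}$ we have $G>0$, and the integrand is at least
$$\log(G/v^8)=\log(1-\eta v^{-4})+\log(1+v^{-4}).$$
This region contributes at least $B-A\eta^{1/4}$, where
$$A=-2\int_1^\infty\log(1-v^{-4})\,dv,\qquad B=2\int_1^\infty\log(1+v^{-4})\,dv$$
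are finite and positive. For $|v|\leq\eta^{1/4}$ we have $-2\leq G\leq0$, so that
$$G+\sqrt{G^2+\delta^2}=\frac{\delta^2}{|G|+\sqrt{G^2+\delta^2}}\geq\frac{\delta^2}5,$$
and the integrand is at least $\log(\delta^2/10)$. Choose $0<\eta_0\leq1$ with $\eta_0^{1/4}(A+2\log10)\leq B/2$. For $\eta\leq\eta_0$ and $\delta\leq1$ we obtain
$$S(\eta,\delta)\geq\frac B2-4\eta^{1/4}\log\frac1\delta.$$
In particular $S(\eta,1)>0$, so $S(\eta,\cdot)$ has a unique zero $\delta(\eta)$, which lies in $(0,1)$. At this zero the same inequality gives $\log(1/\delta(\eta))\geq\frac B8\eta^{-1/4}$.
\end{proof}

\begin{thm}\label{thmB}
Let $n\geq6$, let $h$ be a real form of degree $19$ in $(x,y,z,v)$, possibly zero, and put
$$F_{\eta,\delta}=x\,p_{\eta,\delta}+h+X_7^2+\dots+X_n^2.$$
\begin{enumerate}
\item For $0<\eta\leq\eta_0$ and $\delta>0$, one has $\iota(F_{\eta,\delta})=3/2$ if $\delta\neq\delta(\eta)$, and $\iota(F_{\eta,\delta})<3/2$ if $\delta=\delta(\eta)$.
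\item The curve $\mathcal{C}=\{(\eta,\delta(\eta))\mid0<\eta<\eta_0\}$ is Zariski dense in the plane.
\item For a general $h$, the complex Milnor number of $F_{\eta,\delta}$ at the origin is finite and constant on a nonempty Zariski open set of parameters.
\end{enumerate}
\end{thm}

\begin{proof}
Every monomial of $h$ has weight at least $19/18$. So (1) follows from Lemma \ref{lead}, Remark \ref{props}(1), Proposition \ref{formula} and Lemma \ref{flat}.

Suppose that a nonzero polynomial $H(\eta,\delta)$ vanishes on $\mathcal{C}$. Since $\delta(\eta)\neq0$, we may divide by a power of $\delta$ and assume that $H(\eta,0)$ is not identically zero. But $H(\eta,0)=O(\delta(\eta))$ as $\eta\to0^+$, and $\delta(\eta)$ decreases faster than every power of $\eta$. This contradiction proves (2).

For (3) we may take $n=6$. The linear system on $\C^6$ spanned by $xp_{1,1}$ and the forms of degree $19$ has the origin as its only base point. By Bertini's theorem, and because real forms are Zariski dense among complex ones, $F_{1,1}$ has no critical point on $\{F_{1,1}=0\}\setminus\{0\}$ for a general real $h$. All critical points close to the origin lie on $\{F_{1,1}=0\}$, so the Milnor number of $F_{1,1}$ is finite. The Milnor number is upper semicontinuous for the Zariski topology on the parameters, and hence takes its minimum on a nonempty Zariski open set.
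\end{proof}

\begin{cor}\label{corB}
Let $n\geq6$.
\begin{enumerate}
\item Among the real polynomials of degree at most $17$ in $n$ variables that vanish to order at least two at the origin, those with $\iota(f)<3/2$ do not form a semialgebraic set.
\item For every nowhere dense semialgebraic set $Z\subset\R^2$, there is a point outside the closure of $Z$ at which $(\eta,\delta)\mapsto\beta(F_{\eta,\delta})$ is not locally constant.
\item The oscillation index can jump in a real family of isolated complex singularities which has constant Milnor number and a simultaneous embedded resolution.
\end{enumerate}
\end{cor}

\begin{proof}
For $h=0$ the polynomials $F_{\eta,\delta}$ have degree $17$. If the set in (1) were semialgebraic, then $\mathcal{C}$ would be semialgebraic as well, by Theorem \ref{thmB}(1). A semialgebraic subset of the plane with empty interior lies on an algebraic curve, so this would contradict Theorem \ref{thmB}(2). For the same reason $\mathcal{C}$ is not contained in the closure of $Z$, which proves (2).

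For (3), take a general $h$. Blow up $\{0\}\times\mathbb{A}^2$ in $\mathbb{A}^n\times\mathbb{A}^2$, and then resolve the total transform of $\{F=0\}$ over $\R$ by Hironaka's theorem \cite{Hir64}. By generic smoothness there is a nonempty Zariski open set $U\subset\mathbb{A}^2$ over which the resulting variety and all the strata of its normal crossings divisor are smooth. This is a simultaneous embedded resolution over $U$. By Theorem \ref{thmB}(3) we may shrink $U$ so that the Milnor number is finite and constant on it. Now apply (2) to the complement of $U(\R)$.
\end{proof}

\begin{rem}
The proof of (3) uses only that a simultaneous resolution exists for generic values of the parameters. By (2), the conclusion holds equally for any other equisingularity condition with this property, for instance Whitney's or Zariski's.
\end{rem}

\section{Phases of small corank}\label{sec5}

For a nonzero real analytic germ $g$ vanishing at the origin, let $\rlct(g)$ be the supremum of the $\sigma$ for which $|g|^{-\sigma}$ is integrable near $0$. It is the minimum of the usual ratios $\nu_i/N_i$ over the components of a real embedded resolution that meet the fibre over $0$. The following statement is classical when $\rlct(g)<1$ (see \cite[Chapter 7]{AGV88}). We record it to show the range in which our examples cannot exist.

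\begin{prop}\label{small}
Let $f$ be the sum of a nonzero germ $g$ of order at least $3$ in $m\leq3$ variables and a nondegenerate quadratic form in $n-m$ other variables. Then
$$\iota(f)=\frac m2-\rlct(g).$$
\end{prop}

\begin{proof}
The quadratic form does not affect the singularity index \cite[Chapter 6]{AGV88}, so we must show that $\beta(g)=-\rho$, where $\rho=\rlct(g)$. The inequality $\beta(g)\leq-\rho$ holds for every phase \cite[Chapter 7]{AGV88}. Note that $\rho\leq m/3\leq1$.

Let $\varphi\geq0$ have small support, with $\varphi(0)>0$. For $0<\sigma<\rho$,
$$\int_0^\infty\lambda^{\sigma-1}\re I_g(\lambda,\varphi)\,d\lambda=\Gamma(\sigma)\cos\Big(\frac{\pi\sigma}2\Big)\int|g|^{-\sigma}\varphi\,dX.$$
If $\beta(g)<-\rho$, the left hand side stays bounded as $\sigma\to\rho$. The integral on the right tends to $+\infty$, so we are done when $\rho<1$.

If $\rho=1$, then $m=3$ and $g$ has order exactly $3$. Its cubic part is not the cube of a linear form, since otherwise the weights $(\frac13,\frac14,\frac14)$ would give $\rho\leq5/6$. The restriction of the cubic part to a general real projective line therefore has a simple real root. At the corresponding point of the blowing-up of the origin there are local coordinates in which $g=u_1^3u_2$ and the Jacobian is $u_1^2$ times a unit. Hence $\int|g|^{-\sigma}\varphi\geq C(1-\sigma)^{-2}$ for some $C>0$, and the right hand side is again unbounded.
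\end{proof}

By the splitting lemma, Proposition \ref{small} covers every degenerate isolated critical point of corank at most three. The phases of Theorem \ref{thmA} have corank five. We do not know whether the oscillation index can jump in a $\mu$-constant family of corank four.

\end{document}
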